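\documentclass[aps,pra,10pt,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sK}{\mathsf{K}}

\begin{document}
\title{Few fermions in a one-dimensional harmonic trap:\\ Optimal accuracy of a many-state variational ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The accuracy of variational superpositions of fixed many-body states is studied for two-component fermions with contact repulsion in a one-dimensional harmonic trap. The interpolatory ansatz, which combines the ground states at zero and infinite repulsion, is extended by eigenstates taken at explicitly given couplings. For any particle number and any masses, the energy error of the resulting $n$-state ansatz is proved to fall at least as fast as $e^{-c\sqrt n}$, uniformly in the interaction strength. For $2+2$ fermions with mass ratio $\mu>1$ the sharp rate is found. The error is $\exp[-(2\pi+o(1))\sqrt{2\nu n}]$ with $\nu=\pi/\arctan\sqrt{1+2\mu}$, and no other choice of $n$ states has a better exponent. The rate is set by configurations in which two heavy atoms meet a light one.
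\end{abstract}

\maketitle

\section{Introduction}
Experiments can prepare a chosen small number of fermions in a one-dimensional trap and follow their energy from weak to nearly infinite repulsion \cite{Serwane,Zurn,Wenz}. Theory describes the two ends of this range well. At infinite repulsion the eigenstates are known for equal masses \cite{Volosniev,Deuretzbacher} and, semi-analytically, for four particles of unequal masses \cite{Dehkharghani}. Intermediate couplings usually require a separate numerical calculation for each value \cite{Review}.

Andersen {\it et al.}\ \cite{Andersen} proposed to cover all couplings with a superposition of the two limiting ground states. P\k{e}cak, Dehkharghani, Zinner and Sowi\'nski \cite{Pecak} tested this interpolatory ansatz for $2+2$ fermions against exact diagonalization. They found good overlaps and densities, a visibly overestimated energy, and a lower fidelity for unequal masses. A modified formula repairs the slope of the energy at infinite repulsion, but it has no wave function \cite{Andersen}. As a remedy, Ref.~\cite{Pecak} suggested adding a ground state computed at an intermediate coupling. Lindgren, Barfknecht and Zinner \cite{Lindgren} instead added excited states of the two limits for the equal-mass polaron, and observed convergence numerically.

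Superposing eigenstates taken at several couplings is known as eigenvector continuation \cite{Frame,Duguet}, or the reduced-basis method \cite{Maday}. Its convergence has been analyzed near a given coupling and on bounded intervals, where the state is analytic \cite{Sarkar,Duguet,Garrigue}. The closest result we know for an unbounded parameter is that of Cohen {\it et al.}\ \cite{Cohen}, who proved sub-exponential upper bounds for diffusion source problems of arbitrary contrast. These works do not determine how many states a trapped mixture needs, at which couplings they should be taken, or what accuracy is the best possible.

Here we answer these questions. We construct an ansatz with a proved convergence rate on the whole range $0\le g\le\infty$, for any particle number and any masses. For the mass-imbalanced system of Ref.~\cite{Pecak} we also prove a matching lower bound, valid for every choice of states. The two bounds give the exact constant in the exponent as a function of the mass ratio.

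Section II defines the system and the ansatz. Section III states the bounds and their consequences for measurable quantities. Section IV discusses their scope. The proofs are given in the Appendix.

\section{The model}
{\bf The system studied.}---
We take $N_a\ge1$ fermions of mass $m_a$ and $N_b\ge1$ fermions of mass $m_b$, with $N=N_a+N_b\ge3$ and $\mu=m_a/m_b\ge1$. The Hamiltonian is
\begin{equation}
\mathcal H=\sum_{i=1}^N\left(-\frac{\hbar^2}{2m_i}\frac{\partial^2}{\partial q_i^2}+\frac{m_i\omega^2}{2}q_i^2\right)+g\sum_{i\in a}\sum_{j\in b}\delta(q_i-q_j).
\end{equation}
We put $x_i=\sqrt{m_i\omega/\hbar}\,q_i$. Energies are measured in units of $\hbar\omega/2$, and $g$ in units of $\frac12\sqrt{\hbar^3\omega/m_r}$, where $m_r=m_am_b/(m_a+m_b)$.

A fermionic wave function is determined by its values in the convex cone $D$ where the particles of each kind are ordered, and it vanishes on $\partial D$. Let $\Gamma$ be the set in $D$ where unlike particles touch. The Hamiltonian becomes $H_g=H_0+g\delta_\Gamma$ with $H_0=-\nabla^2+|x|^2$. It is defined by the form
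\begin{equation}
\cE_g(u,v)=\int_D\left(\nabla u\cdot\nabla\bar v+|x|^2u\bar v\right)+g(u,v)_\Gamma,\qquad (u,v)_\Gamma=\int_\Gamma u\bar v,
\end{equation}
on the space $Q$ of finite-energy functions vanishing on $\partial D$. We write $\|u\|_g^2=\cE_g(u,u)$, while $(u,v)$ and $\|u\|$ refer to $L^2(D)$. Since $D$ is connected, the ground state $\Psi_g$ is non-degenerate for every finite $g$. Its energy is $E(g)$.

{\bf Infinite repulsion.}---
The set $\Gamma$ cuts $D$ into sectors, one for each ordering of the two species. At $1/g=0$ the sectors decouple. We denote the lowest energy by $E_\infty$ and its eigenspace by $\cG$.

Let $Ju$ be the sum of the two normal derivatives of $u$ pointing away from $\Gamma$, so that the contact condition reads $Ju=gu$. The splitting of $\cG$ at order $1/g$ is governed by the matrix $\sK$ defined by \cite{Volosniev,Deuretzbacher}
\begin{equation}
(\sK\psi,\psi')=(J\psi,J\psi')_\Gamma,\qquad \psi,\psi'\in\cG .
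\end{equation}
We call its largest eigenvalue $\kappa_1$, and the multiplicity of this eigenvalue $p$.

For equal masses $p=1$ by the Perron--Frobenius theorem: in the basis of positive sector ground states, $\sK$ has non-negative entries and connects all neighboring sectors. For $2+2$ fermions with $\mu>1$ we show in the Appendix that $\dim\cG=1$. Thus $p=1$ for all Fermi--Fermi mixtures considered in Ref.~\cite{Pecak}.

The first-order correction to $\psi\in\cG$ is the function $\psi^{(1)}\in Q$, orthogonal to $\cG$, that solves
\begin{equation}\label{first}
\psi^{(1)}=J\psi\ \text{ on }\Gamma,\qquad (H_0-E_\infty)\psi^{(1)}\in\cG\ \text{ off }\Gamma .
\end{equation}
These corrections form a space $\cG^{(1)}$.

{\bf Many-state ansatz.}---
By an $n$-state ansatz we mean a subspace $\cV\subset Q$ spanned by $n$ states that do not depend on $g$. Minimizing the energy in $\cV$ gives $E_\cV(g)\ge E(g)$. Its worst-case error is
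\begin{equation}
\Delta(\cV)=\sup_{g\ge0}\,[E_\cV(g)-E(g)].
\end{equation}
The ansatz of Refs.~\cite{Andersen,Pecak} has $n=2$.

Fix $\nu\in[2,3)$ and an integer $M$, and consider the couplings
\begin{subequations}\label{nodes}
\begin{align}
g&=\exp\left[\pi\sqrt{2/\nu}\,\big(\sqrt M-\sqrt j\big)\right], & &0\le j\le M,\label{tap}\\
g&=e^j, & &0\le j\le6\sqrt M,\label{geo}\\
g&=jM^{-2/3}, & &0\le j\le M^{3/4},\label{uni}
\end{align}
\end{subequations}
with integer $j$. We define $\cV_M$ as the span of $\cG$, $\cG^{(1)}$ and the $p$ lowest eigenstates at each of these couplings. For $p=1$ only ground states are used. The number of states is $n=pM+O(M^{3/4})$, so almost all of them belong to the family \eqref{tap}. Its tapered spacing is borrowed from rational approximation of functions with a branch point \cite{Stahl,Trefethen,Herremans}.

\section{Quality of the many-state ansatz}
{\bf The ground-state energy.}---
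Below, $o(1)$ tends to zero as $n\to\infty$ at fixed particle numbers and masses.

{\it Result 1. For any $N_a$, $N_b$ and $\mu$, the ansatz with $\nu=2$ satisfies}
\begin{equation}\label{R1}
\Delta(\cV_M)\le\exp\left[-(4\pi-o(1))\sqrt{n/p}\,\right].
\end{equation}

{\it Result 2. Let $N_a=N_b=2$, $\mu>1$, and}
\begin{equation}\label{nu}
\nu=\pi/\theta,\qquad\theta=\arctan\sqrt{1+2\mu}.
\end{equation}
{\it The ansatz with this $\nu$ satisfies}
\begin{equation}\label{R2up}
\Delta(\cV_M)\le\exp\left[-(2\pi-o(1))\sqrt{2\nu n}\,\right].
\end{equation}
{\it Conversely, with the infimum taken over all $n$-dimensional subspaces of $Q$,}
\begin{equation}\label{R2low}
\inf_{\cV}\Delta(\cV)\ge\exp\left[-(2\pi+o(1))\sqrt{2\nu n}\,\right].
\end{equation}

The smallest number of states that gives the four-body energy to accuracy $\Delta$ at all repulsions is therefore
\begin{equation}
n=(1+o(1))\,\frac{\ln^2(1/\Delta)}{8\pi^2\nu}.
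\end{equation}
In particular, no ansatz of this kind converges exponentially in $n$. This applies equally to truncated Fock bases and to bases of excited states of the two limits.

The exponent $\nu$ decreases from $3$ at $\mu\to1$ to $2$ at $\mu\to\infty$. It is about $2.39$ for a $^{40}$K--$^6$Li mixture and $2.32$ for $\mu=10$. A larger mass ratio thus requires more states, in line with the trend seen for two states in Ref.~\cite{Pecak}. The limit $\mu\to\infty$ also shows that $4\pi$ in Eq.~\eqref{R1} cannot be replaced by a larger constant valid for all masses.

{\bf Origin of the exponent.}---
The proofs follow a simple picture. At $1/g=0$ the four atoms are ordered as light, heavy, heavy, light. Where the heavy pair meets a light atom, the allowed region is a wedge of angle $\theta$. The wave function vanishes there as $r^\nu$, with $r$ the distance from the edge of the wedge.

A finite coupling reshapes the state in a layer $r\sim1/g$. This layer has energy norm of order $g^{-\nu}$, and it shrinks self-similarly as $g$ grows. Its Fourier component of frequency $\tau$ in the variable $t=\ln g$ has size $e^{-\nu t-\pi|\tau|}$. To reach an energy error $e^{-2L}$ one must resolve the triangle $\nu t+\pi|\tau|\le L$, $t\ge0$. With one state per phase-space area $2\pi$, this takes $n=L^2/(2\pi^2\nu)$ states.

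{\bf The two limits.}---
The Appendix also shows that any space containing $\Psi_0$, $\cG$ and $\cG^{(1)}$ obeys
\begin{equation}\label{slopes}
E_\cV(g)-E(g)\le C\min\{g^2,(1+g)^{-3}\},
\end{equation}
where $C$ depends only on the system. Both limiting slopes are then exact, and so is the term of order $1/g^2$. For $2+2$ fermions with $\mu>1$, three states suffice. In contrast to the modified ansatz of Refs.~\cite{Andersen,Pecak}, the energy remains an upper bound and the wave function is known.

{\bf Overlaps, densities and occupations.}---
Let $\mathcal F(g)$ be the squared overlap of the normalized variational and exact ground states. Then $1-\mathcal F$ is at most the energy error divided by the excitation gap. The gap is bounded below by a constant if $\dim\cG=1$, and by $c/(1+g)$ if $p=1$ (Appendix, part 2). Using Eq.~\eqref{slopes} in the second case, we obtain for all $g$
\begin{equation}
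1-\mathcal F(g)\le
\begin{cases}C\,\Delta(\cV_M), & \dim\cG=1,\\ C\,\Delta(\cV_M)^{2/3}, & p=1.\end{cases}
\end{equation}
The first line covers four fermions of unequal masses. The second covers any number of fermions of equal masses.

The two states differ by $2\sqrt{1-\mathcal F}$ in trace norm. The same number therefore bounds the $L^1$ errors of the normalized one- and two-body densities, and the total error of the orbital probabilities. These are the remaining quantities compared in Ref.~\cite{Pecak}, and they all converge root-exponentially, uniformly in $g$.

\section{Final remarks}
{\bf Scope of the bounds.}---
The results are asymptotic. We have not estimated the $o(1)$ terms or their dependence on $N$, and we report no numerical tests. The states spanning $\cV_M$ are taken to be exact, and in practice they must be computed once by another method. The lower bound does not restrict trial functions whose shape varies nonlinearly with $g$. For equal masses, and for systems other than $2+2$, we prove only the upper bound \eqref{R1}.

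{\bf Conclusions.}---
The interpolatory ansatz becomes a convergent method once eigenstates at the couplings \eqref{nodes} are added. A number of states of order $\ln^2(1/\Delta)$ gives the energy to accuracy $\Delta$ at every repulsion, for any fixed particle number and masses. For four mass-imbalanced fermions this number is also necessary, and the proposed couplings attain the optimal prefactor $1/(8\pi^2\nu)$.

\appendix
\section*{Appendix: Details of the proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Constants, including those implied by $\lesssim$, may depend on the system and on the auxiliary parameters $\sigma,\delta,\eta,T,\epsilon$. They do not depend on the coupling, on $M$ or $L$, or on the trial space. Parts 1 and 2 hold for all systems, and parts 3--5 concern four fermions. Parts 6 and 7 prove the upper and lower bounds. The use of weighted estimates and corner layers follows the general approach of Refs.~\cite{Kondratev,Costabel}.

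{\bf 1. Behavior near the edges.}---
An edge $e$ is an intersection of two hyperplanes $q_i=q_j$. Let $r_e$ be the distance to it, and put $d=(\sum_er_e^{-2})^{-1/2}$. In a sector, the distance to each hyperplane is comparable to a sum of gaps between neighbors. Hence $d$ is comparable to the second smallest gap, that is, to the smallest $r_e$ among the edges formed by two faces of the sector.

Faces that involve disjoint pairs are orthogonal. The two faces of consecutive particles with masses $m,m',m''$ meet at an angle $\vartheta$ given by (see, e.g., Ref.~\cite{Harshman})
\begin{equation}\label{angle}
\cos\vartheta=\sqrt{\frac{mm''}{(m+m')(m'+m'')}} .
\end{equation}
Thus no angle exceeds $\pi/2$.

We write $u\in\cC^s$ if $u$ is smooth in each closed sector away from the edges and, for some $b>0$ and all multi-indices $\alpha$,
\begin{equation}
|\partial^\alpha u|\le C_\alpha\,d^{\,s-|\alpha|}e^{-b|x|^2}.
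\end{equation}
These classes shrink as $s$ grows. We call $u$ admissible if, away from the edges, it is continuous and vanishes on $\partial D$. Admissible functions in $\cC^s$ with $s>0$ belong to $Q$. If $u\in\cC^s$, then $Ju$ has an admissible extension in $\cC^{s-1}$: continue it as a constant along the normal and cut it off at a distance $cd$.

{\it Lemma. Let $0<s<2$ and $u\in Q$. Suppose that $(H_0-E_\infty)u\in\cC^{s-2}$ off $\Gamma$, and that $u$ agrees on $\Gamma$ with an admissible function in $\cC^s$. Then $u\in\cC^s$.}

To prove this, subtract the admissible function and work in one sector with zero boundary values. For each pair $e$ of its faces let $\varphi_e$ be the polar angle measured from the bisector, so $|\varphi_e|\le\pi/4$. Take $s<s'<2$ and put $W_e=r_e^s\cos(s'\varphi_e)$. Then $W_e$ is comparable to $r_e^s$, and $-\nabla^2W_e=(s'^2-s^2)W_e/r_e^2$. The minimum $W=\min_eW_e$ is comparable to $d^s$. As a minimum of supersolutions, it satisfies $-\nabla^2W\ge cd^{s-2}$ weakly. Since $x\cdot\nabla W=sW$, for small $b$ we get
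\begin{equation}
(H_0-E_\infty)\big(We^{-b|x|^2}\big)\ge\left\{cd^{s-2}+\big[(1-4b^2)|x|^2-E_\infty\big]W\right\}e^{-b|x|^2}.
\end{equation}
The brace is at least $cd^{s-2}/2$ outside a compact set $Z=\{|x|\le C,\ d\ge1/C\}$.

The Dirichlet operator $H'=H_0-E_\infty+E_\infty1_Z$ is strictly positive, because $H_0-E_\infty\ge0$ and its kernel is at most spanned by one positive function. Moreover $H'(We^{-b|x|^2})\gtrsim d^{s-2}e^{-b|x|^2}$ everywhere. On $Z$ the function $u$ is bounded by local elliptic regularity, so $|H'u|\lesssim d^{s-2}e^{-b|x|^2}$. The weak maximum principle gives $|u|\lesssim We^{-b|x|^2}$. The derivative bounds follow, with a smaller $b$, from Schauder estimates \cite{Gilbarg} on balls of radius $c\min\{d,(1+|x|)^{-1}\}$. Each such ball meets at most one face. This proves the Lemma.

Fix $\sigma\in(1/2,1)$. By the Lemma, $\cG\subset\cC^{1+\sigma}$. Hence $J\psi$ has an extension in $Q$, and Eq.~\eqref{first} has a unique solution by the Fredholm alternative. Applying the Lemma again gives $\psi^{(1)}\in\cC^\sigma$.

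For $G\ge1$ let $\chi_G$ be a smooth function of $Gd$ that vanishes for $Gd\le1$ and equals one for $Gd\ge2$. The edges have codimension two in $D$ and one in $\Gamma$. Therefore every admissible $w\in\cC^{\sigma-1}$ is square integrable on $D$ and on $\Gamma$, and
\begin{equation}\label{cut}
\|\chi_Gw\|_0\lesssim G^{1-\sigma},\qquad \|\chi_Gw\|_G\lesssim G^{1/2},\qquad |((1-\chi_G)w,v)_\Gamma|\lesssim G^{-\sigma}\|v\|_G .
\end{equation}
The last bound uses $\|(1-\chi_G)w\|_\Gamma\lesssim G^{1/2-\sigma}$ and $\|v\|_\Gamma\le G^{-1/2}\|v\|_G$.

We shall use Green's formula $\cE_0(u,v)=(H_0u,v)-(Ju,v)_\Gamma$, with $H_0$ acting off $\Gamma$. It suffices to apply it to smooth $v$ supported away from the edges, since these are dense in $Q$.

{\bf 2. Complex couplings.}---
Fix $\eta,T>0$. Let $z$ be a large complex coupling with $|\arg z|\le\pi-\eta$, and let $e^{-T}\le|z|/G\le e^T$.

The embedding $Q\subset L^2$ is compact. As $R\to\infty$, the minimum of $\cE_R$ on unit vectors orthogonal to $\cG$ thus tends to the next level above $E_\infty$. For a fixed large $R$ we then have $\cE_R(v,v)-E_\infty\|v\|^2\ge c\|v\|_R^2$ for $v\perp\cG$. The remaining term $(z-R)\|v\|_\Gamma^2$ has its phase bounded away from $\pm\pi$. Consequently
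\begin{equation}\label{coer}
\big|\cE_z(v,v)-E\|v\|^2\big|\gtrsim\|v\|_G^2\qquad\text{for }v\perp\cG,\ |E-E_\infty|\le c .
\end{equation}
By the Lax--Milgram theorem, each $\psi\in\cG$ determines a unique $S\psi\in Q$ with $S\psi-\psi\perp\cG$ and $\cE_z(S\psi,v)=E(S\psi,v)$ for all $v\perp\cG$. It is holomorphic in $z$ and $E$.

Equation \eqref{coer} also gives a comparison rule. Suppose that the residual $\cE_z(U,v)-E(U,v)$ is bounded by $a\|v\|_G$ for all $v\perp\cG$, and that the component of $U-\psi$ in $\cG$ is $O(a)$. Then $\|S\psi-U\|_G\lesssim a$.

Write $E=E_\infty-\kappa/z$, and define a matrix on $\cG$ by $(\sK(z,\kappa)\psi,\psi')=z(S\psi,J\psi')_\Gamma$. Green's formula gives
\begin{equation}\label{fesh}
(H_z-E)S\psi=z^{-1}[\kappa-\sK(z,\kappa)]\psi .
\end{equation}
The choice $U=\psi$ has residual $-(J\psi,v)_\Gamma$. It shows that $\|S\psi-\psi\|_G\lesssim G^{-1/2}\|\psi\|$, so $\sK(z,\kappa)$ is bounded for all $|E-E_\infty|\le c$.

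For bounded $\kappa$ take $U=\psi+z^{-1}\psi^{(1)}+z^{-2}\chi_Gw$, where $w\in\cC^{\sigma-1}$ extends $J\psi^{(1)}$. The residual is
\begin{equation}
\kappa z^{-2}(\psi^{(1)},v)-z^{-1}((1-\chi_G)w,v)_\Gamma+z^{-2}\big[\cE_0(\chi_Gw,v)-E(\chi_Gw,v)\big].
\end{equation}
By Eq.~\eqref{cut},
\begin{equation}\label{Sexp}
\|S\psi-\psi-z^{-1}\psi^{(1)}-z^{-2}\chi_Gw\|_G\lesssim G^{-1-\sigma}\|\psi\| .
\end{equation}
Restriction to $\Gamma$ yields $\sK(z,\kappa)=\sK+O(1/G)$.

For real $g\to\infty$, exactly $\dim\cG$ eigenvalues tend to $E_\infty$. By Eq.~\eqref{fesh} their eigenvectors are $S\psi$ with $\kappa\psi=\sK(g,\kappa)\psi$, so the values of $\kappa$ are bounded. Along subsequences these eigenvectors converge to an orthonormal eigenbasis of $\sK$. Hence precisely the $p$ lowest levels have $\kappa\to\kappa_1$. Together with non-degeneracy at finite $g$, this gives the gap bounds used in Sec.~III.

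For $\sK\psi=\kappa_1\psi$, define the holomorphic vector
\begin{equation}
u(z)=\frac1{2\pi i}\oint S\,[\kappa-\sK(z,\kappa)]^{-1}\psi\,d\kappa ,
\end{equation}
where the contour is a small fixed circle around $\kappa_1$. By Eq.~\eqref{fesh}, $u(g)$ is the projection of $\psi$ on the $p$ lowest eigenstates. Since $u(g)\to\psi$, the ground state at any large $G$ equals $u(G)$ for a suitable $\psi$ of bounded norm. Without the factor $S$ the integral equals $\psi+O(1/G)$. Equations \eqref{cut} and \eqref{Sexp} therefore give, in the norm $\|\cdot\|_G$,
\begin{equation}\label{general}
u(z)=z^{-2}\chi_Gw+O(G^{-1-\sigma})\quad\text{modulo }\cG+\cG^{(1)} .
\end{equation}

{\bf 3. Four fermions at infinite repulsion.}---
Let $N_a=N_b=2$ and $\mu>1$. After the center of mass is removed, each sector is a cone over a right spherical triangle. Its other angles $\vartheta_1,\vartheta_2$ follow from Eq.~\eqref{angle}, and its legs have cosines $\cos\vartheta_1/\sin\vartheta_2$ and $\cos\vartheta_2/\sin\vartheta_1$. The squares of these cosines are
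\begin{align}
baab&:\ \Big(\frac1{1+2\mu},\frac1{1+2\mu}\Big), & abab,\ baba&:\ \Big(\frac1{1+2\mu},\frac\mu{2+\mu}\Big),\nonumber\\
abba&:\ \Big(\frac\mu{2+\mu},\frac\mu{2+\mu}\Big), & aabb,\ bbaa&:\ \Big(\frac1{2+\mu},\frac\mu{1+2\mu}\Big).
\end{align}
The smallest entry is $1/(1+2\mu)$. Every other triangle is thus congruent to a proper part of the triangle $baab$, which in turn is a proper part of an octant.

By domain monotonicity, $\cG$ is spanned by a single state $\psi$ supported in $baab$, in agreement with the density profiles of Refs.~\cite{Dehkharghani,Pecak}. It has the form $\psi=\rho^\lambda Ye^{-|x|^2/2}$. Here $\rho$ is the hyperradius and $Y>0$ is the lowest Dirichlet mode of the triangle, with eigenvalue $\lambda(\lambda+1)$. Comparison with the octant gives $\lambda>3$.

Near an edge of this sector we use transverse coordinates $y$ with polar form $(r,\varphi)$, the coordinate $\zeta>0$ along the edge, and the center of mass $X$. There are two triple edges, with angle $\theta$ and exponent $\nu_e=\nu\in(2,3)$. There is also one edge where two separate pairs touch, with angle $\pi/2$ and $\nu_e=2$.

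At a triple edge the cross section of $D$ is the half-plane $0<\varphi<\pi$. It is cut by two contact rays $\varphi=\theta$ and $\varphi=\pi-\theta$, whose union we call $\gamma$. Put $\Phi_0=r^\nu\sin\nu\varphi$ for $\varphi<\theta$, and $\Phi_0=0$ elsewhere. For $k=1,2$ let $\Phi_k$ be homogeneous of degree $\nu-k$, harmonic in each wedge, zero at $\varphi=0,\pi$, and equal to $J\Phi_{k-1}$ on $\gamma$. It exists uniquely, since $0<\nu-k<2$ and all three wedges are acute. Put
\begin{equation}
h=J\Phi_2 ,
\end{equation}
a function on $\gamma$ of degree $\nu-3$.

We have $h\ne0$. Indeed, if $J\Phi_k=0$, then $\Phi_k$ is harmonic in the half-plane, vanishes on its boundary and has non-integer degree, so $\Phi_k=0$. Descending in $k$ would give $\Phi_0=0$.

At the right-angle edge the sector is $y_1,y_2>0$. With $y^+=\max(y,0)$, the same recursion is solved by $\Phi_0=y_1^+y_2^+$, $\Phi_1=y_1^++y_2^+$ and $\Phi_2=1$. Here $J\Phi_2=0$.

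For each edge put $B_e=c_e\zeta^{\lambda-\nu_e}e^{-|x|^2/2}\chi(r/\zeta)$. The cutoff $\chi$ equals one near zero and confines $B_e$ to a narrow cone around the edge. Separation of variables for $Y$ near a vertex gives
\begin{equation}
\rho^\lambda Y=c_e\zeta^{\lambda-\nu_e}\Phi_0+O\big(\zeta^{\lambda-\nu_e-2}r^{\nu_e+2}\big),
\end{equation}
with the corresponding derivative bounds. This fixes $c_e$, and $c_e>0$ because $Y>0$. Since $\lambda>3$, we have $u_0=\psi-\sum_eB_e\Phi_0\in\cC^3$. For the same reason, for $k=1,2$,
\begin{equation}
(H_0-E_\infty)(B_e\Phi_k)=\Phi_k(H_0-E_\infty)B_e-2\nabla B_e\cdot\nabla\Phi_k\in\cC^{1-k}.
\end{equation}
Also $J(B_e\Phi_k)=B_eJ\Phi_k$. The function $u_1=\psi^{(1)}-\sum_eB_e\Phi_1$ thus equals $Ju_0$ on $\Gamma$, and the Lemma gives $u_1\in\cC^{1+\sigma}$.

It follows that $J\psi^{(1)}=\sum_eB_e\Phi_2+Ju_1$ has an extension in $Q$. We can then define $\psi^{(2)}\perp\cG$ by
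\begin{equation}
\psi^{(2)}=J\psi^{(1)}\ \text{ on }\Gamma,\qquad (H_0-E_\infty)\psi^{(2)}+\kappa_1\psi^{(1)}\in\cG\ \text{ off }\Gamma .
\end{equation}
The Lemma gives $\psi^{(2)}-\sum_eB_e\Phi_2\in\cC^\sigma$. Hence, with a prime marking the sum over the two triple edges,
\begin{equation}\label{J2}
J\psi^{(2)}={\sum_e}'B_eh+w',\qquad w'\in\cC^{\sigma-1}\text{ admissible}.
\end{equation}

{\bf 4. The corner layer.}---
Let $\cD$ be the completion of the smooth functions compactly supported in the open half-plane, with the product $(u,v)_\cD=\int\nabla u\cdot\nabla\bar v\,d^2y$. The Poincar\'e inequality in $\varphi$ gives
\begin{equation}\label{hardy}
\int\frac{|u|^2}{r^2}\,d^2y+\int_\gamma|u|^2\frac{dr}r\lesssim\|u\|_\cD^2 .
\end{equation}
We seek $\Theta_z\in\cD$ such that
\begin{equation}\label{inner}
(\Theta_z,v)_\cD+z\int_\gamma\Theta_z\bar v\,dr=\int_\gamma h\bar v\,dr
\end{equation}
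for all $v\in\cD$ of bounded support, where $z\notin(-\infty,0]$.

The solution is unique. To see this, test the homogeneous equation with its solution multiplied by a squared cutoff at radius $R$. The cutoff error vanishes as $R\to\infty$ by Eq.~\eqref{hardy}.

To construct the solution, let $A\ge0$ be the self-adjoint operator in $\cD$ associated with the closed form $\int_\gamma|u|^2dr$. Extend $h$ homogeneously to the half-plane, with zero boundary values, and cut it off smoothly inside $r<1$. The result $\tilde h$ lies in $\cD$ because $\nu<3$. Because $\nu>2$, there is $h_0\in\cD$ with $(h_0,v)_\cD=\int_\gamma(h-\tilde h)\bar v\,dr$. Then
\begin{equation}\label{Theta}
\Theta_z=\frac{\tilde h}z+(1+zA)^{-1}\Big(h_0-\frac{\tilde h}z\Big)=\frac{1+A}{1+zA}\,\Theta_1
\end{equation}
solves Eq.~\eqref{inner} and is holomorphic in $z$. Uniqueness implies the scaling law
\begin{equation}\label{scale}
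\Theta_{Gz}(y)=G^{2-\nu}\Theta_z(Gy).
\end{equation}
We need three properties of $\Theta_z$.

First, for $e^{-T}\le|z|\le e^T$ and $|\arg z|\le\pi-\eta$, the function $\Theta_z-\tilde h/z$ is bounded both in $\cD$ and in $L^2(\gamma,dr)$. Put $\tilde h_G(y)=G^{3-\nu}\tilde h(Gy)$. For $z$ and $G$ as in part 2, scaling gives
\begin{equation}\label{size}
\|\Theta_z-\tilde h_G/z\|_\cD^2+G\int_\gamma|\Theta_z-\tilde h_G/z|^2dr\lesssim G^{2(2-\nu)} .
\end{equation}

Second, fix $0<\delta<\min\{1/2,3-\nu\}$, independently of $\eta$. For $|z|=1$, the $L^2(\gamma,dr)$ bound and Eq.~\eqref{hardy} control $\int_\gamma r^{2\delta-1}|\Theta_z|^2dr$. In the variables $(\ln r,\varphi)$ each wedge is a strip, in which $\Theta_z$ is the Poisson integral of its boundary values. The kernel decays at least as fast as $e^{-2|\ln r|}$, so Young's inequality carries the weighted bound into the wedges. After scaling,
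\begin{equation}\label{decay}
\int_\gamma r^{2\delta-1}|\Theta_z|^2dr+\int r^{2\delta-2}|\Theta_z|^2d^2y\lesssim|z|^{2(2-\nu-\delta)} .
\end{equation}

Third, let $f$ be the pair of values of $\Theta_1$ on the two rays, and let $\hat f(\xi)\in\mathbb C^2$ be its Fourier transform in $\ln r$. We claim that almost everywhere
\begin{equation}\label{spectrum}
|\hat f(\xi)|\gtrsim(1+|\xi|)^{-1/2}e^{-\pi|\xi|}.
\end{equation}
By Eq.~\eqref{Theta} and the spectral theorem, there is a positive measure $m$ such that
\begin{equation}
(\Theta_g,\Theta_{g'})_\cD=\int\frac{dm(k)}{(1+gk)(1+g'k)},\qquad g,g'>0 .
\end{equation}
For $g=g'$ this equals $g^{4-2\nu}\|\Theta_1\|_\cD^2$ by Eq.~\eqref{scale}. Uniqueness of the Stieltjes transform forces $dm=ck^{2\nu-5}dk$, and $c>0$ because $h\ne0$. Therefore
\begin{equation}
\big(\Theta_1(e^t\,\cdot),\Theta_1\big)_\cD=c\int\varpi(t'+t)\varpi(t')\,dt',\qquad\varpi(t)=\frac{e^{(\nu-2)t}}{1+e^t}.
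\end{equation}
The Fourier transform in $t$ gives
\begin{equation}
\int_0^\pi\left(|\partial_\varphi\hat\Theta_1|^2+\xi^2|\hat\Theta_1|^2\right)d\varphi=\frac{c\pi^2}{|\sin\pi(\nu-2-i\xi)|^2}\ge c\pi^2e^{-2\pi|\xi|}.
\end{equation}
In each wedge $\partial_\varphi^2\hat\Theta_1=\xi^2\hat\Theta_1$, so the left side is at most $C(1+|\xi|)|\hat f|^2$. This proves Eq.~\eqref{spectrum}.

{\bf 5. Strong-coupling form of the four-body state.}---
Since $\dim\cG=1$, Rouch\'e's theorem gives a holomorphic root $\kappa(z)=\kappa_1+O(1/|z|)$ of $\kappa=\sK(z,\kappa)$. At this root, $\Psi_z=S\psi$ continues the ground state analytically, with the normalization $(\Psi_z,\psi)=\|\psi\|^2=1$. Choose $\sigma$ so that $2+\sigma\ge\nu+\delta$. We claim that, in the norm $\|\cdot\|_G$,
\begin{equation}\label{expansion}
\Psi_z=\psi+\frac{\psi^{(1)}}z+\frac{\psi^{(2)}}{z^2}+\frac1{z^2}{\sum_e}'B_e\Theta_z+\frac{\chi_Gw'}{z^3}+O(G^{-\nu-\delta}).
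\end{equation}

Insert $B_ev$ in Eq.~\eqref{inner} and integrate over $\zeta$ and $X$. One integration by parts gives
\begin{equation}
\cE_z(B_e\Theta_z,v)-E(B_e\Theta_z,v)=(B_eh,v)_\Gamma+\int\Theta_z\Big\{2\nabla B_e\cdot\nabla\bar v+\big[\nabla^2B_e+(|x|^2-E)B_e\big]\bar v\Big\}.
\end{equation}
On the support of $B_e$ we have $r\lesssim\zeta$ and $\rho\lesssim\zeta$. The three-dimensional Hardy inequality bounds $\|v/\rho\|$ by $2\|v\|_0$. The last integral is thus at most $C\|v\|_0$ times the $L^2$ norm of $\Theta_z\zeta^{\lambda-\nu-1}e^{-b|x|^2}$ over this support. Since $\lambda>\nu$, Eq.~\eqref{decay} bounds that norm by $CG^{2-\nu-\delta}$. The same bound holds for $\|B_e\Theta_z\|$.

Now let $U$ be the explicit part of Eq.~\eqref{expansion}. In its residual the terms $(B_eh,v)_\Gamma$ cancel by Eq.~\eqref{J2}. Apart from the integrals just estimated, which carry a factor $z^{-2}$, there remains
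\begin{equation}
\frac{\kappa-\kappa_1}{z^2}(\psi^{(1)},v)+\frac\kappa{z^3}(\psi^{(2)},v)-\frac{((1-\chi_G)w',v)_\Gamma}{z^2}+\frac{\cE_0(\chi_Gw',v)-E(\chi_Gw',v)}{z^3}.
\end{equation}
This is $O(G^{-2-\sigma})\|v\|_G$ by Eq.~\eqref{cut}. The component of $U-\psi$ in $\cG$ is $O(G^{-\nu-\delta})$. The comparison rule proves Eq.~\eqref{expansion}.

By Eqs.~\eqref{hardy} and \eqref{size}, $\|B_e(\Theta_z-\tilde h_G/z)\|_G\lesssim G^{2-\nu}$. Hence, again in the norm $\|\cdot\|_G$,
\begin{equation}\label{four}
\Psi_z=z^{-2}\psi^{(2)}+z^{-3}\Big(\chi_Gw'+{\sum_e}'B_e\tilde h_G\Big)+O(G^{-\nu})\quad\text{modulo }\cG+\cG^{(1)} .
\end{equation}

{\bf 6. Upper bounds.}---
The energy of a trial state $\Psi_G+v$ exceeds $E(G)$ by
\begin{equation}\label{ritz}
\frac{\|v\|_G^2-E(G)\|v\|^2}{\|\Psi_G+v\|^2}\le\frac{\|v\|_G^2}{\|\Psi_G+v\|^2}.
\end{equation}
By Eqs.~\eqref{cut} and \eqref{general}, $\Psi_G$ lies within $CG^{-3/2}$ of $\cG+\cG^{(1)}$ for large $G$. Near each finite coupling the ground state is holomorphic in $Q$ \cite{Kato}, so $\Psi_G$ lies within $CG$ of $\Psi_0$ for small $G$. This proves Eq.~\eqref{slopes}.

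Put $L=\pi\sqrt{2\nu M}$ and fix a small $\epsilon>0$. We show that for large $M$ and all $G$, the distance from $\Psi_G$ to $\cV_M$ in the norm $\|\cdot\|_G$ is at most $Ce^{-(1-2\epsilon)L}$. By Eq.~\eqref{ritz} this proves Eqs.~\eqref{R1} and \eqref{R2up}. For $G>e^{6\sqrt M}$ the bound $CG^{-3/2}$ is enough, since $L<9\sqrt M$. For smaller $G$ it suffices to bound $\ell(\Psi_G)$, where $\ell$ is any linear functional that vanishes on $\cV_M$ and obeys $|\ell(v)|\le\|v\|_G$.

Let $\mathsf g(t)$ be the Green function of the rectangle $|{\rm Re}\,t|<T$, $|{\rm Im}\,t|<\pi-\eta$, with pole at $0$. As $T\to\infty$ and $\eta\to0$ it increases to $-\ln|\tanh(t/4)|$, whose integral over the real line is $\pi^2$. Fix $T>2$ and $\eta$ such that $\int_{-T}^T\mathsf g\,dt>(1-\epsilon)\pi^2$. Then fix $G_0>e^T$ so large that parts 2 and 5 apply to $z=Ge^t$ throughout the rectangle whenever $G\ge G_0$.

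For $G\le G_0$, the function $\ell(\Psi_z)$ is holomorphic and bounded on a disc of fixed radius around $G$. It vanishes at $cM^{2/3}$ or more of the couplings \eqref{uni} within half this radius. Jensen's formula gives $|\ell(\Psi_G)|\lesssim2^{-cM^{2/3}}$, which is smaller than required.

For $G_0\le G\le e^{6\sqrt M}$, put $F(t)=\ell(u(Ge^t))$ in the case of Result 1, and $F(t)=\ell(\Psi_{Ge^t})$ in the case of Result 2. Equation \eqref{general} with $\sigma$ close to one, or Eq.~\eqref{four}, gives on the rectangle
\begin{equation}
F(t)=c_2e^{-2t}+c_3e^{-3t}+O\big(G^{-(1-\epsilon)\nu}\big),
\end{equation}
with $c_2,c_3$ independent of $t$. The couplings \eqref{geo} supply two zeros of $F$ in $[-2,0]$, a unit distance apart. Hence $c_2$, $c_3$ and $\sup|F|$ are all $O(G^{-(1-\epsilon)\nu})$. If $\nu\ln G\ge(1-\epsilon)L$, this is the required bound.

Otherwise the couplings \eqref{tap} supply zeros $t_j$ throughout $[-T,T]$, with spacing $(1+o(1))\pi^2/(L-\nu\ln G)$. The Poisson--Jensen inequality and a Riemann sum give
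\begin{equation}
|F(0)|\le\sup|F|\,\exp\Big[-\sum_j\mathsf g(t_j)\Big]\lesssim G^{-(1-\epsilon)\nu}e^{-(1-\epsilon)(L-\nu\ln G)}=e^{-(1-\epsilon)L}.
\end{equation}
This completes the proof of both upper bounds.

{\bf 7. Lower bound.}---
Let $\cV$ be any $n$-dimensional space with $\Delta(\cV)\le e^{-2L}$, where $L$ is now an arbitrary large number. Let $v$ be the part of the normalized variational state orthogonal to $\Psi_g$. The energy error is $\|v\|_g^2-E(g)\|v\|^2$, which is at least $c\|v\|_0^2$ because the gap is uniform. Hence every $\Psi_g$ lies within $Ce^{-L}$ of $\cV$ in the norm $\|\cdot\|_0$.

We first isolate the corner layer at one triple edge. Choose a small $r_0$ such that $\chi(r/\zeta)=1$ for $r<r_0$, $\zeta>1$. For $u\in Q$, average $e^{r^2/2}u$ over $1<\zeta<2$ and $|X|<1$. Restrict the result to the two rays and set it to zero for $r\ge r_0$. By the Poincar\'e inequality in $\varphi$, this defines a bounded map $\cT:Q\to L^2(dr/r;\mathbb C^2)$. Since $c_e>0$, we can normalize it so that $\cT(B_e\Theta_z)=\Theta_z|_\gamma$ for $r<r_0$.

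Next take the Fourier transform in $\ln r$ and multiply by the row vector $1_{|\xi|\le L}\,e^{-\pi|\xi|}\hat f^\dagger/|\hat f|^2$. By Eq.~\eqref{spectrum}, the combined map $\cT_L:Q\to L^2(d\xi)$ has norm $O(\sqrt L)$. Apply it to Eq.~\eqref{expansion} with $z=e^t$. Equation \eqref{cut} bounds the term with $w'$, and Eq.~\eqref{decay} bounds the part of $\Theta_z$ at $r\ge r_0$. With the scaling law \eqref{scale} we obtain, for real $t$,
\begin{equation}\label{model}
e^{\nu t}\,\cT_L\big[\Psi_{e^t}-\psi-e^{-t}\psi^{(1)}-e^{-2t}\psi^{(2)}\big]=1_{|\xi|\le L}\,e^{i\xi t-\pi|\xi|}+\mathcal R(t).
\end{equation}
Both $\Psi_z$ and $\Theta_z$ are holomorphic. The remainder therefore extends holomorphically to a half-strip ${\rm Re}\,t\ge t_\eta$, $|{\rm Im}\,t|\le\pi-\eta$, where $\|\mathcal R(t)\|\lesssim\sqrt L\,e^{-\delta\,{\rm Re}\,t}$.

Let $\mathcal Y$ be the image under $\cT_L$ of the span of $\cV$, $\psi$, $\psi^{(1)}$ and $\psi^{(2)}$. Then $\dim\mathcal Y\le n+3$, and the left side of Eq.~\eqref{model} lies within $C\sqrt L\,e^{\nu t-L}$ of $\mathcal Y$. Fix a small $\epsilon>0$, set $\eta=\delta\epsilon$, and consider the region
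\begin{equation}\label{region}
t_0\ge\epsilon L,\qquad|\tau|\ge\epsilon L,\qquad\nu t_0+\pi|\tau|\le(1-\epsilon)L .
\end{equation}
Its area is $(1-O(\epsilon))L^2/(\pi\nu)$.

Multiply Eq.~\eqref{model} by $e^{-(t-t_0)^2/2-i\tau t}$ and integrate over $t\ge t_\eta$. Up to Gaussian tails of size $O(e^{-cL^2})$, the first term on the right gives a constant of fixed modulus times $e^{-\pi|\tau|}\phi_{t_0,\tau'}$. Here $\tau'=\tau-\pi\,{\rm sgn}\,\tau$, and
\begin{equation}
\phi_{t_0,\tau'}(\xi)=\pi^{-1/4}e^{i\xi t_0-(\xi-\tau')^2/2}
\end{equation}
is a normalized coherent state. For the remainder, move the contour to ${\rm Im}\,t=-(\pi-\eta)\,{\rm sgn}\,\tau$. Its contribution is at most $C\sqrt L\,e^{-\delta t_0-(\pi-\eta)|\tau|}+O(e^{-cL^2})$. Consequently
\begin{equation}
{\rm dist}(\phi_{t_0,\tau'},\mathcal Y)\lesssim\sqrt L\left(e^{-L+\nu t_0+\pi|\tau|}+e^{-\delta t_0+\eta|\tau|}\right)+e^{-cL^2}.
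\end{equation}
As $L\to\infty$, this tends to zero uniformly in the region \eqref{region}.

Coherent states resolve the identity with the measure $dt_0\,d\tau'/2\pi$. If $P$ is the orthogonal projector on $\mathcal Y$, then for large $L$
\begin{equation}
n+3\ge{\rm Tr}\,P=\int\|P\phi_{t_0,\tau'}\|^2\,\frac{dt_0\,d\tau'}{2\pi}\ge(1-O(\epsilon))\,\frac{L^2}{2\pi^2\nu}.
\end{equation}
Since $\epsilon$ is arbitrary, $L\le(\pi+o(1))\sqrt{2\nu n}$, uniformly in $\cV$. This is Eq.~\eqref{R2low}.

\end{document}
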